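\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\def\a{\alpha}\def\b{\beta}\def\g{\gamma}\def\d{\delta}\def\D{\Delta}
\def\e{\varepsilon}\def\k{\kappa}\def\l{\lambda}\def\om{\omega}
\def\am{\alpha_{\min}}
\def\bm{{\bf m}}\def\bM{{\bf M}}
\def\E{\mathbb{E}}\def\Pr{\mathbb{P}}\def\Zn{\mathbb{Z}_n}
\def\cF{{\cal F}}\def\cT{{\cal T}}
\def\BAD{\mathrm{BAD}}\def\END{\mathrm{END}}
\def\gnpa{G_{n,p}^{\boldsymbol\alpha}}
\newcommand{\set}[1]{\left\{#1\right\}}

\title{Thresholds for all color patterns of Hamilton cycles\\ in random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Color the edges of $G_{n,p}$ at random with a fixed number $r$ of colors. For each of the $r^n$ colorings of the $n$-cycle, we give an explicit threshold for the existence of a Hamilton cycle colored in that way. The threshold is accurate to within $\om/n$ for any $\om\to\infty$, and it holds for all colorings simultaneously. We show that every coloring is present as soon as each color class has minimum degree two, and we determine the boundary of the Hamilton cycle color profile up to a factor $1+o(1)$. The threshold and hitting time results extend to random digraphs.
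\end{abstract}

\section{Introduction}
Let $G$ be a graph on $[n]=\set{1,\ldots,n}$ whose edges are colored from $C=[r]$. A {\em pattern} is a sequence $\chi=(\chi_j)_{j\in\Zn}$ of colors. A {\em $\chi$-cycle} is a bijection $\phi:\Zn\to[n]$ such that $\phi(j)\phi(j+1)$ is an edge of color $\chi_j$ for every $j$. We call the elements of $\Zn$ {\em positions}, and the {\em type} of position $j$ is the multiset $\set{\chi_{j-1},\chi_j}$. Let $\bM$ be the set of vectors $\bm=(m_1,\ldots,m_r)$ of non-negative integers with sum $n$, and let $\chi_\bm$ consist of $m_1$ ones, then $m_2$ twos, and so on. The {\em color profile} $hcp(G)$ is the set of $\bm$ for which $G$ has a $\chi_\bm$-cycle.

Fix $r$ and positive numbers $\a_1,\ldots,\a_r$ with sum one. Write $\am$ for the smallest of them and $\a(S)=\sum_{i\in S}\a_i$. Independently, give each pair of vertices a color, equal to $i$ with probability $\a_i$, and an arrival time uniform in $[0,n]$. Let $G_t$ consist of the pairs that have arrived by time $t$. Then $G_{np}$ is the randomly colored binomial random graph $\gnpa$. Let $\tau_\chi$ be the first time at which $G_t$ has a $\chi$-cycle. Throughout, $\om=\om(n)$ tends to infinity arbitrarily slowly.

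Chakraborti, Frieze and Hasabnis \cite{CFH} proved that w.h.p.\ $hcp(\gnpa)$ contains $\bM_\b=\set{\bm\in\bM:\min_i m_i\ge\b n}$ if $np\ge\log n+r\log\log n+\om$, and equals $\bM$ if $\am np\ge\log n+\log\log n+\om$. They asked for the threshold of an arbitrary pattern and for the profile at intermediate $p$. The closest other results concern (i) periodic patterns, whose hitting times were found by Espig, Frieze and Krivelevich \cite{EFK} and Anastos and Frieze \cite{AF}; (ii) a single arbitrary pattern, which Frieze and Pegden \cite{FP} found once the rarest color passes the Hamiltonicity threshold; (iii) all patterns at once, which Christoph, Martinsson and Milojevi\'c \cite{CMM} found in $n$ independent random graphs of density a large constant times $\log n/n$; (iv) orientations of Hamilton cycles in uncolored random digraphs, whose sharp thresholds are due to Montgomery \cite{Mon}. Frieze's survey \cite{Fbib} repeats the question about the profile, and asks whether (ii) holds for all patterns simultaneously. We answer these questions.

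A {\em defect} is a pair $\D=(A,B)$ of disjoint sets of colors, not both empty. A {\em $\D$-vertex} has no edge of any color in $A$ and at most one edge of each color in $B$. A position is {\em $\D$-open} if its type contains no color of $A$ and is not $\set{b,b}$ with $b\in B$. In a $\chi$-cycle, a $\D$-vertex must occupy a $\D$-open position. Put $\ell=\lceil\log n/\log\log n\rceil$, and let $\k_\D(\chi)$ be the largest number of $\D$-open positions with pairwise cyclic distances at least $\ell$. Define
\[
\theta(\chi)=\max_{\D=(A,B)}\ \frac{\log n+|B|\log\log n-\log(1+\k_\D(\chi))}{\a(A\cup B)}.
\]

\begin{theorem}\label{th1}
W.h.p., $|\tau_\chi-\theta(\chi)|\le\om$ for every pattern $\chi$.
\end{theorem}

So w.h.p.\ $\gnpa$ has a $\chi$-cycle for every $\chi$ with $\theta(\chi)\le np-\om$, and for no $\chi$ with $\theta(\chi)>np+\om$. One cannot replace $\om$ by a constant, even for a monochromatic pattern. For $r\ge2$ and $\bm\in\bM_\b$, the maximum is attained at $\D=(\emptyset,[r])$, where $\k_\D=r$. This recovers the first result of \cite{CFH}.

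Our second theorem gives exact hitting times. A vertex {\em fits} a position if it has edges to two distinct neighbors whose colors form the type of that position. Let $\sigma_\chi$ be the first time at which the vertices can be assigned bijectively to positions that they fit. Clearly $\sigma_\chi\le\tau_\chi$. Call $\chi$ {\em $Q$-tame} if, apart from at most $Q$ exceptional positions with pairwise distances at least $\log n$, every position has a type that occurs at least $n^{1-\am/4}$ times in $\chi$.

\begin{theorem}\label{th2}\
\begin{enumerate}[(a)]
\item W.h.p., $\max_\chi\tau_\chi$ is the first time at which every vertex has at least two edges of each color.
\item For fixed $Q$, w.h.p.\ $\tau_\chi=\sigma_\chi$ for every $Q$-tame pattern $\chi$.
\item Fix $r\ge2$, $0<\b<1/r$ and a real $x$. If $np=\log n+r\log\log n+x$, then $\Pr(hcp(\gnpa)\supseteq\bM_\b)\to e^{-\l}\sum_{k=0}^r\l^k/k!$, where $\l=\a_1\cdots\a_re^{-x}$.
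\end{enumerate}
\end{theorem}

Part (a) strengthens the second result of \cite{CFH} to a hitting time for all $r^n$ patterns. Part (b) covers periodic patterns and the patterns of $\bM_\b$. It is false without some hypothesis on $\chi$; see Section \ref{conc}.

Theorem \ref{th1} locates the boundary of the profile up to constant factors. Our third theorem finds the constants. For $T\subsetneq[r]$ write $m(T)=\sum_{i\in T}m_i$ and
\[
\nu_T=n\prod_{i\notin T}\left(\a_inp\,e^{-\a_inp}\right),\qquad
\l_T=\nu_T\,\frac{\log(n/\nu_T)}{\log\log n}.
\]

\begin{theorem}\label{th3}
Let $np\ge\log n$, and suppose that each $\nu_T$ tends to $0$ or to $\infty$. Let $\cT=\set{T:\nu_T\to\infty}$ and fix $0<\e<1$. Then w.h.p.\ the following hold for all $\bm\in\bM$.
\begin{enumerate}[(a)]
\item If $m(T)\ge(1+\e)\l_T$ for every $T\in\cT$, then $\bm\in hcp(\gnpa)$.
\item If $m(T)<(1-\e)\l_T$ for some $T\in\cT$, then $\bm\notin hcp(\gnpa)$.
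\end{enumerate}
\end{theorem}

The hypothesis excludes only the boundedly many windows of $p$, each of width $O(1/n)$, in which some $\nu_T$ is of constant order. Theorem \ref{th1} still applies there. At $np=\log n+r\log\log n+\om$, the condition $\bm\in\bM_\b$ of \cite{CFH} is replaced by the conditions $m(T)\ge n^{\a(T)+o(1)}$ for non-empty $T\subsetneq[r]$, and these are also necessary.

Lastly, give every arc of the complete digraph its own color and arrival time, and let a pattern prescribe a direction as well as a color for each edge of the cycle. We regard an arc of color $i$ as having color $(i,+)$ at its tail and $(i,-)$ at its head, and we put $\a_{(i,\pm)}=\a_i$. Types, defects, $\theta(\chi)$ and $\sigma_\chi$ are defined using these $2r$ colors.

\begin{theorem}\label{th4}
Theorems \ref{th1} and \ref{th2}(b) hold for the digraph process. Moreover, w.h.p.\ $\max_\chi\tau_\chi$ is the first time at which every vertex has an in-arc and an out-arc of each color.
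\end{theorem}

In particular, all the $\log\log n$ terms can be deleted from the two directed theorems of \cite{CFH}. For $r=1$, the last assertion is due to Montgomery \cite{Mon}, and the first sharpens his thresholds to an additive constant in $np$.

The proof of our embedding result, Lemma \ref{ext}, follows the scheme of \cite{Mon}, also used in \cite{CMM}. That scheme combines McDiarmid's coupling \cite{McD} with a union bound over patterns, and covers the vertices that the coupling cannot handle by a pseudorandom graph. The main additions here are the parameter $\k_\D$, the treatment of vertices that are deficient in different colors and lie close together, and the short paths through deficient vertices in Theorem \ref{th3}.

\section{Preliminaries}
This section lists the properties of the process that we need; they are verified in Section \ref{struct}. Sections \ref{p1}--\ref{p4} prove Theorems \ref{th1}--\ref{th4} in order. We take $n$ large, assume that $\om\le\log\log n$, and ignore rounding where it does not matter. Implicit constants never depend on $\chi$ or $\bm$. We write $N(X)$ for the set of vertices outside $X$ with a neighbor in $X$, and $e(X)$ for the number of edges inside $X$.

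To include digraphs, we let the color of an edge depend on the end from which it is seen. So $C$ is a set of $r$ colors with an involution $a\mapsto\bar a$ such that $\a_{\bar a}=\a_a$. With probability $\a_a$, a pair $uv$ has color $a$ at $u$ and color $\bar a$ at $v$. Once it has arrived, we then call $v$ an {\em $a$-neighbor} of $u$. In a $\chi$-cycle, $\phi(j+1)$ is a $\chi_j$-neighbor of $\phi(j)$, and the type of $j$ is $\set{\bar\chi_{j-1},\chi_j}$. We prove Theorems \ref{th1} and \ref{th2}(b) in this generality. Ordinary colorings have $\bar a=a$.

Put
\[
t^*=\frac{2\log n}{\am},\quad \d=\frac{\am}{200},\quad \g=\frac{\am}{400},\quad K=\left\lceil\frac4\g\right\rceil,\quad n_1=\frac n{\log^{0.9}n},\quad L=20\ell,
\]
and let $G^-=G_{(\log n)/2}$ and $G^+=G_{t^*}$. Fix disjoint vertex sets $S_1,S_2,S_3$ of size $n/20$. Let $Z$ be the set of vertices that, for some $a$ and $i$, have fewer than $2\d\log n$ $a$-neighbors in $S_i$ in the graph $G^-$. Let $Z^+=Z\cup N_{G^+}(Z)$ and $R_i=S_i\setminus Z^+$. A vertex of $Z$ is {\em crowded} if it is within distance two in $G^+$ of another vertex of $Z$. For $\D=(A,B)$, let $X_\D(t)$ be the number of $\D$-vertices of $G_t$, and let
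\[
\mu_\D(t)=ne^{-\a(A\cup B)t}\log^{|B|}n.
\]

\begin{lemma}\label{lem0}
The following hold w.h.p.
\begin{enumerate}[{\bf B1}]
\item $1\le|Z|\le n^{1-\g/2}$. The graph $G^+$ has maximum degree $O(\log n)$ and no $K_{2,3}$.
\item In $G^+$, a path of length at most $2\ell$ contains at most $K$ vertices of $Z$, and every vertex is within distance two of at most $K$ vertices of $Z$.
\item In $G^-$, we have $e(S)\le|S|\log^{1/2}n$ if $|S|\le n/\log^{1/2}n$, and $e(S)\le2|S|$ if $|S|\le n/\log^3n$.
\item For every color $a$ and all disjoint sets $S,S'$ of size $n_1$, some vertex of $S$ has an $a$-neighbor in $S'$ in $G^-$.
\item For all $\D$ and $t\in[\log n,t^*]$, we have $X_\D(t)\le\om\mu_\D(t)$. If also $\mu_\D(t)\ge\om$, then $X_\D(t)\ge\mu_\D(t)/\om$.
\item For all non-empty $S\subseteq C$ and $t\in[\log n,t^*]$, at most $n^{1-\g/2}e^{-\a(S)t}$ crowded vertices have at most $3K+1$ $a$-neighbors in $G_t$ for each $a\in S$.
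\end{enumerate}
\end{lemma}

We record some consequences. By {\bf B1} and {\bf B2}, any vertex $v$ has at most $3K$ neighbors in $G^+$ that belong to $Z\setminus\set v$ or are adjacent to it. In particular:
\begin{enumerate}[{\bf C1}]
\item In $G^-$, each $v\notin Z$ has at least $\d\log n$ $a$-neighbors in $R_i$, for all $a$ and $i$.
\item If $|X|\le n_1$ and each vertex of $X$ has at least $\frac\d2\log n$ neighbors in $Y$ in $G^-$, then $|Y|\ge|X|\log^{3/8}n$.
\end{enumerate}
Indeed, if {\bf C2} failed, then $S=X\cup Y$ would have at most $2|X|\log^{3/8}n$ vertices and at least $\frac\d4|X|\log n$ edges, contrary to {\bf B3}.

A neighbor $w$ of $z\in Z$ is {\em private} if $w\notin Z$ and $z$ is its only neighbor in $Z$ in $G^+$. At most $3K$ neighbors of $z$ are not private, and all are private if $z$ is not crowded. Given $t\in[\log n,t^*]$, let $\D(z)=(A,B)$, where $A$ is the set of colors in which $z$ has no private neighbor in $G_t$, and $B$ is the set in which it has exactly one. Here we allow the {\em null} value $(\emptyset,\emptyset)$, for which every position is open. Let $Y_\D(t)$ count the $z\in Z$ with $\D(z)=\D$. Such a vertex is either a $\D$-vertex or is counted in {\bf B6} with $S=A\cup B$. So for non-null $\D$,
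\begin{equation}\label{Y}
Y_\D(t)\le X_\D(t)+n^{-\g/2}\mu_\D(t)\le(\om+1)\mu_\D(t).
\end{equation}

Finally, let $\cF$ record the colored graph $G^-$ and the times and colors of all pairs meeting $Z$. A pair is {\em free} if it avoids $Z$ and is not an edge of $G^-$. Given $\cF$, the free pairs are independent, and each is an edge of $G_{\log n}$ of any specified color with probability at least
\[
q=\frac{\am\log n}{2n}.
\]
Lemmas \ref{ext} and \ref{short} are proved conditionally on $\cF$. Their proofs use only {\bf B3}, {\bf B4}, {\bf C1}, {\bf C2}, the bound $|Z^+|=o(n)$ and the maximum degree of $G^-$. All of these are determined by $\cF$.

\section{Proof of Theorem \ref{th1}}\label{p1}
Observe that $\theta(\chi)$ is the least $t$ such that $\mu_\D(t)\le1+\k_\D(\chi)$ for every defect $\D$. Also $\log n\le\theta(\chi)\le t^*-\om$, where the lower bound comes from $\D=(C,\emptyset)$.

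\subsection{The lower bound}\label{lower}
By {\bf B5} with $\D=(C\setminus\set a,\set a)$, the graph $G_{\log n}$ has a vertex of degree at most one. Hence $\tau_\chi\ge\sigma_\chi>\log n$ for all $\chi$, and we may assume that $t=\theta(\chi)-\om>\log n$.

If $\D$ attains the maximum defining $\theta(\chi)$, then {\bf B5} gives $X_\D(t)\ge e^{\am\om}(1+\k_\D)/\om>K\k_\D$. By the maximality of $\k_\D$, the $\D$-open positions are covered by $\k_\D$ intervals of length at most $2\ell$. Every $\D$-vertex lies in $Z$, so by {\bf B2} a $\chi$-cycle of $G_t$ could accommodate at most $K\k_\D$ of them. Thus $\tau_\chi>t$.

\subsection{The upper bound}
Let $\phi:J\to[n]$ be an injection, where $J\subseteq\Zn$. The maximal cyclic intervals of $J$ are its {\em pieces}, and those of $\Zn\setminus J$ are its {\em gaps}. The {\em ends} of a piece are the images of its first and last positions. For a constant $\b>0$, a gap is {\em long} if it has at least $\b n$ positions, and {\em short} otherwise. We call $\phi$ a {\em $\b$-frame} if:
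\begin{enumerate}[{\bf F1}]
\item $|J|\le n^{1-\g/4}$ and $Z\subseteq\phi(J)\subseteq Z^+\cup R_3$.
\item Every piece has two distinct ends, both outside $Z$.
\item Every gap has at least $L$ positions, and the short gaps have at most $n/100$ positions in total.
\end{enumerate}

\begin{lemma}\label{ext}
Fix $\b>0$. W.h.p., for every pattern $\chi$, every $\b$-frame $\phi$ extends to a bijection $\Zn\to[n]$ such that $\phi(j+1)$ is a $\chi_j$-neighbor of $\phi(j)$ in $G_{\log n}$ whenever $\set{j,j+1}\not\subseteq J$.
\end{lemma}

So for $t\ge\log n$, a $\chi$-cycle exists in $G_t$ as soon as some frame has all its pieces mapped to correctly colored paths of $G_t$. We prove Lemma \ref{ext} in Sections \ref{outline}--\ref{step5}, after showing how it is used.

\begin{lemma}\label{place}
There is $\e_0=\e_0(r)>0$ such that, for fixed $Q$, the following holds w.h.p.\ for all $\chi$ and $t\in[\log n,t^*]$. Let $Z_0\subseteq Z$ with $|Z_0|\le Q$. Suppose that each $z\in Z_0$ is assigned a $\D(z)$-open position, and that these positions have pairwise distances at least $L+3$. Suppose also that
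\begin{equation}\label{cap}
Y_\D(t)+|Z_0|\le\e_0\k_\D(\chi)
\end{equation}
for every non-null $\D$ that equals $\D(z)$ for some $z\in Z\setminus Z_0$. Then $G_t$ has a $\chi$-cycle.
\end{lemma}

\begin{proof}
Let $\xi=1/(400\cdot3^r)$ and $\e_0=\xi/(100\cdot3^r)$. By {\bf B1}, \eqref{cap} also holds for the null value, which has $\k_\D=\lfloor n/\ell\rfloor$. Cut $\Zn$ into at most $2/\xi$ intervals, each with at most $\xi n$ positions. For each $\D$, one of these intervals, $I_\D$, contains at least $\xi\k_\D/2$ $\D$-open positions with pairwise distances at least $\ell$. Call these the candidates for $\D$.

Take the vertices $z\in Z\setminus Z_0$ in non-decreasing order of $\k_{\D(z)}$. Assign to each a candidate for $\D=\D(z)$ at distance at least $L+3$ from all positions assigned so far. By \eqref{cap} and the ordering, at most $3^r\e_0\k_\D$ positions have been assigned, and each excludes at most $42$ candidates. Since $42\cdot3^r\e_0<\xi/2$, a candidate remains.

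The position of each $z\in Z$ is $\D(z)$-open, so we can put private neighbors of $z$ of the required colors on both sides of it. This gives disjoint, correctly colored paths of length two that satisfy {\bf F1} and {\bf F2}, with gaps of at least $L$ positions. The pieces lie in at most $3^r+Q$ intervals with $n/400+O(1)$ positions in total, and at most $3^r+Q$ gaps are not contained in the union of these intervals. Hence {\bf F3} holds with $\b=1/(200(3^r+Q))$, and Lemma \ref{ext} applies.
\end{proof}

Now let $t=\theta(\chi)+\om$. By \eqref{Y}, every defect satisfies $Y_\D(t)\le(\om+1)e^{-\am\om}(1+\k_\D)$. So $Y_\D(t)=0$ if $\k_\D=0$, and $Y_\D(t)\le\e_0\k_\D$ otherwise. Lemma \ref{place} with $Z_0=\emptyset$ gives $\tau_\chi\le t$. This proves Theorem \ref{th1}, given Lemma \ref{ext}.

\subsection{Outline of the proof of Lemma \ref{ext}}\label{outline}
Condition on $\cF$. There are at most $r^n2^nn^{n^{1-\g/4}}=e^{O(n)}$ pairs $(\chi,\phi)$. So it suffices to fix one and show that it fails to extend with probability $\exp(-\Omega(n\sqrt{\log\log n}))$. There are five steps.
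\begin{enumerate}[{\bf Step 1}]
\item Replace the free pairs by random {\em wild} edges, which may be used in any color.
\item Find a small set $\BAD$ outside which the wild edges expand.
\item Use $G^-$ to place the vertices of $\BAD$ and to lengthen the pieces.
\item Fill the short gaps with paths of $G^-$ through $R_2$.
\item Fill the long gaps with wild paths that use all remaining vertices.
\end{enumerate}

\subsection{Validation of Step 1}
Let $H_1,H_2$ be independent graphs, each containing every free pair independently with probability $q/2$. Call the edges of $H_1\cup H_2$ wild. We claim that $\phi$ is at least as likely to extend in $G_{\log n}$ as it is to extend using correctly colored edges of $G^-$ and arbitrary wild edges.

This is McDiarmid's argument \cite{McD}. Change the free pairs from the wild model to the true model one at a time. When changing $e$, condition on all other pairs. If an extension exists without $e$, or none exists even when $e$ is wild, the change has no effect. Otherwise, an extension exists in the wild model with probability at most $q$. Some extension then uses $e$, and it does so at just one place. So one particular color on $e$ suffices, and the true model supplies it with probability at least $q$. The claim follows, and we work in the wild model from now on.

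\subsection{Validation of Step 2}
Let $k=n\sqrt{\log\log n}/\log n$ and $s=\b n/10$. Between two disjoint sets outside $Z$ of sizes $k$ and $s$, at least $ks/2$ pairs are free. So, except with probability $4^ne^{-qks/4}=\exp(-\Omega(n\sqrt{\log\log n}))$,
\begin{equation}\label{join}
H_1\text{ has an edge between any two disjoint sets outside $Z$ of sizes $k$ and $s$.}
\end{equation}
Assume this. There are between $1$ and $1/\b$ long gaps. For each long gap $g$ choose a set $W_g$ of $\b n/2$ vertices outside $Z^+\cup S_1\cup S_2\cup S_3$, with these sets disjoint. Let $V'=[n]\setminus\phi(J)$.

Start with empty sets $B_g$, and write $\BAD$ for their union. As long as there are a long gap $g$ and a set $X\subseteq V'\setminus\BAD$ with $|X|\le k$ that violate
\begin{equation}\label{wild}
|(N_{H_1}(X)\cap W_g)\setminus\BAD|\ge4|X|,
\end{equation}
add $X$ to $B_g$. At all times $|(N_{H_1}(B_g)\cap W_g)\setminus\BAD|\le4|B_g|$. Suppose that some $B_g$ reaches size $k$, and consider the first such moment. Then $|\BAD|=O(k)$, so at least $\b n/2-O(k)\ge s$ vertices of $W_g\setminus\BAD$ have no $H_1$-neighbor in $B_g$. This contradicts \eqref{join}. The process therefore stops with $|\BAD|\le k/\b$, and \eqref{wild} then holds for every long gap $g$ and every $X\subseteq V'\setminus\BAD$ with $|X|\le k$.

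\subsection{Validation of Step 3}
In Steps 3 and 4, all edges are those of $G^-$. Let $\END$ be the set of ends of pieces. Starting from $\BAD\cup\END$, repeatedly add a vertex outside $Z$ that has at least $\frac\d2\log n$ neighbors in the current set. By {\bf B3} the set cannot double in size. So we stop at a set $\Lambda_0$, disjoint from $Z$, with $|\Lambda_0|\le n_1$.

Let $\Lambda_{i+1}$ consist of the vertices of $\Lambda_i$ with at least $\frac\d2\log n$ neighbors in $\Lambda_i$. By {\bf B3}, $|\Lambda_{i+1}|\le|\Lambda_i|/\log^{0.4}n$, and hence $\Lambda_{3\ell}=\emptyset$. Give the vertices of $\Lambda_i\setminus\Lambda_{i+1}$ {\em level} $i$, and those outside $\Lambda_0$ level $-1$.

By {\bf C1}, a vertex $v\in\Lambda_0$ has, for each color $a$, at least $\frac\d2\log n$ $a$-neighbors in $R_1$ of lower level. By {\bf C2}, any $x$ of the pairs $(v,a)$ together have at least $(x/r)\log^{3/8}n\ge2x$ such neighbors. Hall's theorem therefore lets us choose two such neighbors for every pair $(v,a)$, all distinct. Call them {\em children} of $v$. Each vertex has at most one parent, and the vertices of $\END$ have none, because $\phi(J)\cap R_1=\emptyset$.

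Suppose that $v\in\Lambda_0$ occupies position $j$. To {\em descend forwards} from $v$, put at position $j+1$ a child that is a $\chi_j$-neighbor of $v$, and continue in the same way until a vertex outside $\Lambda_0$ has been placed. To descend backwards, use $j-1$ and $\bar\chi_{j-1}$ instead. A descent has at most $3\ell$ steps.

First descend from each vertex of $\END$ into the adjacent gap. Next, reserve the $L$th, $2L$th, \ldots, $|\BAD|L$th positions of one long gap; note that $|\BAD|L=o(n)$. Go through $\BAD$ in non-increasing order of level. If the current vertex is still unused, put it at the next reserved position and descend in both directions, starting with two different children.

No vertex is used twice. Since parents are unique, descents from different starting vertices can meet only if one passes through the start of the other. A later start is not on an earlier descent, by construction. An earlier start is not on a later descent, since it has no parent or has level at least that of the later start. The two descents from one vertex begin with different children, so they do not meet again.

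Now all of $\BAD$ has been placed, and every newly used vertex lies in $\BAD\cup R_1$. Every piece has two distinct ends in $R_1\setminus\Lambda_0$, and every gap has at least $L-1-6\ell\ge13\ell$ positions. Each long gap has lost $o(n)$ positions, and we continue to call what remains of it long. The other gaps, which we call short, have at most $n/100+o(n)$ positions in total.

\subsection{Validation of Step 4}
We use the method of Friedman and Pippenger \cite{FrP}, with removal of leaves as in \cite{DKN} and with colors as in \cite{CMM}. We include the argument for completeness.

Let $R=R_2\setminus\Lambda_0$ and $V^*=[n]\setminus(Z\cup\Lambda_0)$. No vertex of $R$ has been used, and $|R|\ge n/21$. By {\bf C1} and the construction of $\Lambda_0$, every vertex of $V^*$ has at least $\frac\d2\log n$ $a$-neighbors in $R$ for each $a$. For $X\subseteq V^*\times C$, let $\Gamma(X)$ be the set of vertices of $R$ that are $a$-neighbors of $v$ for some $(v,a)\in X$. Put $d=\lceil\log^{1/3}n\rceil$. By {\bf C2} and {\bf B4} respectively,
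\begin{equation}\label{Gam}
|\Gamma(X)|\ge d|X|\ \text{ if }|X|\le2rn_1,\qquad |\Gamma(X)|\ge|R|-2n_1\ \text{ if }|X|\ge rn_1.
\end{equation}

We grow a new forest, rooted at the ends of the pieces. Its other vertices form a set $U\subseteq R$, whose size will never exceed $n/50$. For $x=(v,a)$, let $u(x)$ count the children of $v$ in this forest that are $a$-neighbors of $v$. Define the submodular function
\[
f(X)=|\Gamma(X)\setminus U|-\sum_{x\in X}(d-u(x)).
\]
The forest is {\em good} if $f(X)\ge0$ whenever $|X|\le2rn_1$. By \eqref{Gam} it is good when $U=\emptyset$. Deleting a non-root leaf does not decrease any $f(X)$, so it preserves goodness.

We claim that if the forest is good, $v$ belongs to it, and $x=(v,a)$ has $u(x)<d$, then we can attach an $a$-neighbor of $v$ as a new child and preserve goodness. Call $X$ {\em tight} if $|X|\le2rn_1$ and $f(X)=0$. The second part of \eqref{Gam} shows that tight sets have fewer than $rn_1$ elements. By submodularity, the union of two tight sets is then tight. Let $X_0$ be the union of all tight sets not containing $x$. Since $f(X_0\cup\set x)\ge0=f(X_0)$ and $u(x)<d$, there is a vertex $w\in\Gamma(\set x)\setminus(U\cup\Gamma(X_0))$. Attach $w$ to $v$. If $x\in X$, then $f(X)$ is unchanged. If $x\notin X$, then $f(X)$ drops by at most one, and it does not drop if $X$ is tight. This proves the claim.

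Let $h\le3\ell$ be minimal with $d^h\ge n_1$. Consider a short gap, which has to be bridged by a path of some length $\l\ge13\ell$. From the end on its left, grow a path of length $\l-2h-1$, followed by a tree of depth $h$ with $\min\set{d^i,n_1}$ vertices at depth $i$. From the end on its right, grow a second such tree. In both cases use the colors that $\chi$ prescribes. The trees have $O(n_1)$ vertices. By {\bf B4}, an edge of the remaining required color joins their two sets of $n_1$ leaves. This gives the desired path. Delete the other new vertices, one leaf at a time, and move to the next short gap. Throughout, $|U|\le n/100+o(n)$.

\subsection{Validation of Step 5}\label{step5}
The unused vertices avoid $Z\cup\BAD$ and include every $W_g\setminus\BAD$. Partition them into sets $V_g\supseteq W_g\setminus\BAD$, where $|V_g|$ is the number of positions left in the long gap $g$. Let $x_g,y_g\in V'\setminus\BAD$ be the ends bordering $g$. Form a graph $F_g$ from $H_1[V_g\cup\set{x_g,y_g}]$ by adding a new vertex $z_g$ adjacent only to $x_g$ and $y_g$. A Hamilton cycle on $V(F_g)$ that uses edges of $F_g\cup H_2$ gives a wild path that fills $g$.

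If $z_g\notin X$ and $|X|\le s$, then $X$ has at least $4|X|$ neighbors in $F_g-z_g$. For $|X|\le k$ this is \eqref{wild}. For larger $X$, \eqref{join} gives at least $|V_g|-2s\ge4s$ neighbors. It follows that $|N_{F_g}(X)|\ge2|X|$ for every $X\subseteq V(F_g)$ with $|X|\le s$. Together with \eqref{join}, it also follows that $F_g$ is connected.

We use the following standard consequence of P\'osa's lemma \cite{Posa}; see \cite{Kri}. {\em If a connected non-Hamiltonian graph has $|N(X)|\ge2|X|$ whenever $|X|\le s$, then it has at least $s^2/2$ boosters.} Here a booster is a non-edge whose addition makes the graph Hamiltonian or lengthens its longest path.

In our setting, at least $s^2/2-O(n\log n)\ge s^2/3$ boosters are free pairs. The graph $H_2$ has not yet been examined. While the current graph is not Hamiltonian, and for at most $s^2/4$ rounds, test a previously untested free booster for membership in $H_2$, and add it if it is present. The tests succeed independently with probability $q/2$, and $n+1$ successes force a Hamilton cycle. So we fail with probability at most
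\[
\Pr\left(\mathrm{Bin}(s^2/4,q/2)\le n\right)=e^{-\Omega(n\log n)}.
\]
There are at most $1/\b$ long gaps, so Lemma \ref{ext} follows. \qed

\section{Proof of Theorem \ref{th2}}\label{p2}
(a) Let $t$ be the first time at which every vertex has two edges of each color. The monochromatic patterns show that $\max_\chi\tau_\chi\ge t$. By {\bf B5}, $t\in[\log n,t^*]$. For every defect $\D$ we have $X_\D(t)=0$, so $\mu_\D(t)<\om$ by {\bf B5}, and hence $Y_\D(t)=0$ by the first inequality in \eqref{Y}. Lemma \ref{place} with $Z_0=\emptyset$ now applies to every $\chi$.

\medskip\noindent
(b) We use only that each non-exceptional type occurs at least $n^{1-\am/2}$ times. Let $t=\sigma_\chi$, which lies in $[\log n,t^*]$ by Section \ref{p1}. Fix a bijection that assigns every vertex to a position that it fits. Let $Z_0$ consist of the uncrowded vertices of $Z$ that are assigned to exceptional positions, and keep them there. The position of an uncrowded vertex $z$ is $\D(z)$-open, because all its neighbors are private.

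Let $z\in Z\setminus Z_0$ have non-null $\D=\D(z)=(A,B)$. We claim that some non-exceptional position is $\D$-open. If $z$ is uncrowded, its own position will do. If $z$ is crowded, it is counted in {\bf B6} with $S=A\cup B$, so $\mu_{(S,\emptyset)}(t)\ge n^{\g/2}$. By {\bf B5}, more than $Q$ vertices have no edge with a color in $S$. One of them is assigned to a non-exceptional position. The type of that position avoids $S$, so it is $\D$-open.

The claim gives $\k_\D\ge n^{1-\am/2}/(2\ell)$, whereas $Y_\D(t)\le n^{1-\am+o(1)}$ by \eqref{Y}. So \eqref{cap} holds, and Lemma \ref{place} gives $\tau_\chi\le t$.

\medskip\noindent
(c) Let $X$ count the vertices with exactly one edge of each color. Its $j$th factorial moment is $(1+o(1))(n\prod_i\a_inp\,e^{-\a_inp})^j\to\l^j$, so $X$ is asymptotically Poisson with mean $\l$. The expected number of other vertices without two edges of the same color is $O(1/\log n)$, so w.h.p.\ there are none.

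For $\bm\in\bM_\b$, the vertices counted by $X$ fit exactly the $r$ positions at which $\chi_\bm$ changes color. If $X>r$, there is no assignment. If $X\le r$, put these vertices at such positions. Put each other vertex of $Z$ at a position of type $\set{i,i}$, where it has two edges of color $i$. The vertices outside $Z$ fit everywhere. Thus $\sigma_{\chi_\bm}\le np$ if and only if $X\le r$. As $\chi_\bm$ is $r$-tame, (c) follows from (b). \qed

\section{Proof of Theorem \ref{th3}}\label{p3}
Here $\bar a=a$ and $t=np$. We may assume that $t\le t^*$, since beyond $t^*$ every $\nu_T$ is small and Theorem \ref{th1} gives $hcp=\bM$. Let $\D_T=(\emptyset,[r]\setminus T)$. By \eqref{mom} below and Chebyshev's and Markov's inequalities, w.h.p.\ $X_{\D_T}(t)=(1+o(1))\nu_T$ for $T\in\cT$, and $X_{\D_T}(t)=0$ for all other $T\subsetneq[r]$. For $T\in\cT$ we have $\nu_T\le n^{1-\am+o(1)}$, so
\[
\rho_T:=\frac{\l_T}{\nu_T}=\frac{\log(n/\nu_T)}{\log\log n}=\Theta(\ell).
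\]

\subsection{Proof of part (b)}
Let $T\in\cT$ and $\rho=(1-\e/2)\rho_T$. The expected number of paths of $G_t$ of length at most $\rho$ between two $\D_T$-vertices is at most
\[
(1+o(1))\sum_{j\le\rho}nt^j\left(\frac{\nu_T}n\right)^2=\nu_T\left(\frac{\nu_T}n\right)^{\e/2-o(1)}=o(\nu_T).
\]
Here we require of each endpoint only that it has at most one edge of each color outside $T$ to the vertices off the path. So w.h.p.\ there are $(1-o(1))\nu_T$ $\D_T$-vertices with pairwise distances greater than $\rho$. In a $\chi_\bm$-cycle, all but at most $r$ of them are interior to the monochromatic paths with colors in $T$. A path that contains $j$ of them has length at least $(j-1)\rho$. Hence $m(T)\ge((1-o(1))\nu_T-2r)\rho\ge(1-\e)\l_T$.

\subsection{Proof of part (a)}
We need connections of asymptotically optimal length.

\begin{lemma}\label{short}
W.h.p.\ the following holds for every color $i$ and every $1\le s\le n^{1-\am/2}$. Let $P,P'\subseteq Z^+\setminus Z$ be disjoint sets of size $s$, and let $U\subseteq R_3$ satisfy $|U|\le s\log n/\sqrt{\log\log n}$. Then $G_{\log n}$ has a path of color $i$ from $P$ to $P'$, with interior in $R_3\setminus U$, of length at most $(1+o(1))\log(n/s)/\log\log n$.
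\end{lemma}

This lemma is proved in Section \ref{pshort}. For $T\subseteq[r]$, let $Z_T$ be the set of $z\in Z$ for which $T$ is exactly the set of colors in which $z$ has two or more private neighbors. For $T\neq[r]$, the argument for \eqref{Y} gives $|Z_T|\le X_{\D_T}(t)+n^{-\g/2}\mu_{\D_T}(t)$, and $\mu_{\D_T}(t)=\Theta(\nu_T)$. So $|Z_T|\le(1+o(1))\nu_T$ if $T\in\cT$, and $Z_T=\emptyset$ otherwise. Fix $\bm$ as in (a). We build a frame in three steps.

\medskip\noindent{\bf Step 1: Choosing colors.}
Put $\l_{[r]}=n^{1-\g/4}$. There are reals $y_{T,i}\ge0$, for $i\in T\in\cT\cup\set{[r]}$, such that
\[
\sum_{i\in T}y_{T,i}=(1+\e/2)\l_T\quad\text{and}\quad\sum_{T\ni i}y_{T,i}\le m_i.
\]
By the fractional form of Hall's theorem, it is enough to check that every non-empty subfamily, with union $T^*$ say, has total demand at most $m(T^*)$. If $T^*=[r]$, this holds because the total demand is $o(n)$. Otherwise $T^*\in\cT$, and $\l_T=o(\l_{T^*})$ for all $T\in\cT$ with $T\subsetneq T^*$. The demand is then at most $(1+\e/2+o(1))\l_{T^*}\le m(T^*)$.

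For $T\in\cT$, discard the colors $i$ with $y_{T,i}<\e\l_T/(8r)$. The remaining $y_{T,i}$ sum to at least $(1+3\e/8)\l_T$. So we can partition $Z_T$ into sets $Z_{T,i}$, indexed by the remaining colors, with
\begin{equation}\label{split}
|Z_{T,i}|\le\frac{y_{T,i}}{(1+\e/4)\rho_T}.
\end{equation}
Let $Z_{[r],i}=Z_{[r]}$ for one color $i$ with $y_{[r],i}\ge\l_{[r]}/r$. Make each $z\in Z_{T,i}$ the middle of a path of length two and color $i$, using private neighbors. These paths are disjoint.

\medskip\noindent{\bf Step 2: Merging paths.}
Take the sets $T\in\cT$ in non-decreasing order of $\nu_T$, and let $s=\lceil\nu_T/(\log\log n)^{1/4}\rceil$. While $Z_{T,i}$ is covered by at least $2s$ paths, choose one end from each of $2s$ of them and divide these ends equally into $P$ and $P'$. Apply Lemma \ref{short}, with $U$ the set of vertices of $R_3$ used so far, to merge two of the paths. This is allowed, since the ordering gives $|U|=O(\nu_T\ell)=O(s\log n/(\log\log n)^{3/4})$. Each merge adds at most $(1+o(1))\rho_T$ vertices. We finish with fewer than $2s=o(\nu_T)$ paths covering $Z_{T,i}$, and they have at most $(1+o(1))\rho_T|Z_{T,i}|$ vertices in total.

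\medskip\noindent{\bf Step 3: Placing the paths.}
Pad each path with $L$ empty positions on each side. For $T\in\cT$, the padding adds $O(sL)=o(\l_T)$ positions. So by \eqref{split} and $y_{T,i}\ge\e\l_T/(8r)$, the padded paths of $Z_{T,i}$ need at most $y_{T,i}$ positions. The same holds for $T=[r]$, because $(2L+3)|Z|\le\l_{[r]}/r$. We can therefore lay all the padded paths of color $i$ consecutively at the start of the $i$th segment of $\chi_\bm$.

Conditions {\bf F1} and {\bf F2} hold. All but at most $r$ gaps have exactly $2L$ positions, and these gaps have $o(n)$ positions in total. So {\bf F3} holds with $\b=1/(200r)$, and Lemma \ref{ext} completes the cycle. \qed

\section{Proof of Theorem \ref{th4}}\label{p4}
On each pair of vertices keep only the first arc to arrive, and replace its time $u$ by $2u-u^2/n$. The new time is uniform in $[0,n]$, and it equals $2u+o(1)$ when $u=O(\log n)$. We obtain the process $G_t$ of Section 2, with colors $[r]\times\set{+,-}$, the involution that changes the sign, and weights $\a_i/2$. Halving the weights doubles $\theta(\chi)$, in agreement with the change of time. We use the new time scale for the digraph as well.

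The digraph contains $G_t$, so the upper bounds on $\tau_\chi$ carry over. Condition on the first arcs. Each of the $O(|Z|\log n)$ edges of $G^+$ that meet $Z$ receives its second arc by time $t^*$ with probability $O(\log n/n)$. So w.h.p.\ none does. Up to time $t^*$, the two processes then have the same underlying graph and the same arcs at $Z$. Hence Section \ref{lower} applies to the digraph. Also $\sigma_\chi$ is the same in both processes, since it exceeds $\log n$ and the vertices outside $Z$ then fit every position. This proves the first assertion. (The halving of $\am$ is covered by the first sentence of the proof of Theorem \ref{th2}(b).)

Let $t$ be the first time at which every vertex has an $a$-neighbor for every signed color $a$. This time is the same in both processes, and it lies in $[\log n,t^*]$ by {\bf B5}. The monochromatic directed cycles show that $\max_\chi\tau_\chi\ge t$. By {\bf B5}, $\mu_{(\set a,\emptyset)}(t)<\om$ for every $a$. So \eqref{Y} gives $Y_\D(t)=0$ for all defects except those of the form $\D=(\emptyset,\set a)$, for which $Y_\D(t)\le n^{o(1)}$. Since $\bar a\ne a$, two consecutive positions cannot both have type $\set{a,a}$. These defects therefore have $\k_\D\ge n/(4\ell)$ for every $\chi$, and Lemma \ref{place} applies. \qed

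\medskip
As an example, direct $\chi_\bm$ consistently, where $\bm\in\bM_\b$, and return to the weights $\a_{(i,\pm)}=\a_i$. If $A$ contains neither $(i,+)$ nor $(i,-)$ for some $i$, then $\k_\D=\Omega(n/\ell)$ and $\D$ contributes $O(\log\log n)$ to the maximum. Otherwise $\a(A)\ge1$ and $\D$ contributes at most $\log n$, with equality for $\D=([r]\times\set+,\emptyset)$. Hence $\theta(\chi_\bm)=\log n$.

\section{Structural lemmas}\label{struct}
\subsection{Proof of Lemma \ref{lem0}}
Let $F$ be a set of at most $3\ell$ vertices and let $v\in F$. If $v\in Z$, then the following event ${\cal E}_v$ occurs: for some $a$ and $i$, the vertex $v$ has fewer than $\am\log n/100$ $a$-neighbors in $S_i\setminus F$ in $G^-$. Each of these $3r$ counts is binomial with mean at least $(1-o(1))\am\log n/40$. The Chernoff bound gives
\begin{equation}\label{low}
\Pr({\cal E}_v)\le3rn^{-\am/321}\le n^{-\g}.
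\end{equation}
The events ${\cal E}_v$, $v\in F$, are independent of each other and of the pairs inside $F$.

\begin{enumerate}[{\bf B1}]
\item The upper bound on $|Z|$ follows from \eqref{low} and Markov's inequality. W.h.p.\ $G^-$ has an isolated vertex, so $Z\ne\emptyset$. The degree bound follows from the Chernoff bound, and the expected number of copies of $K_{2,3}$ is $O(\log^6n/n)$.

\item By \eqref{low}, the expected number of offending paths is at most
\[
\sum_{j\le2\ell}n(t^*)^j2^{j+1}n^{-\g K}\le n^{3+o(1)-4}.
\]
A failure of the second assertion gives a tree with at most $2K+3$ vertices, of which $K+1$ lie in $Z$. The expected number of such trees is at most $n^{1+o(1)-\g K}$.

\item The probability that some set of size $s$ spans at least $\l s$ edges is at most
\[
\left(\frac{en}s\left(\frac{es\log n}{4\l n}\right)^{\l}\right)^s.
\]
The expression in the outer brackets is uniformly $o(1)$ when $\l=\log^{1/2}n$ and $s\le n/\log^{1/2}n$, and also when $\l=2$ and $s\le n/\log^3n$. Now sum over $s\ge1$.

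\item The failure probability is at most
\[
r\binom n{n_1}^2e^{-qn_1^2}\le r\exp\left(n_1\left(O(\log\log n)-\tfrac12\am\log^{0.1}n\right)\right)=o(1).
\]

\item For $\log n\le t\le t^*+1$ we have
\begin{equation}\label{mom}
\begin{split}
\E X_\D(t)&=(1+o(1))\,ne^{-\a(A\cup B)t}\prod_{b\in B}\a_bt=\Theta(\mu_\D(t)),\\
\mathrm{Var}\,X_\D(t)&\le\E X_\D(t)+O(\log n/n)\,(\E X_\D(t))^2.
\end{split}
\end{equation}
For the variance, note that if $u$ and $v$ are $\D$-vertices, then they remain so when the pair $uv$ is ignored. These two weaker events are independent, and each has probability at most $(1-t/n)^{-1}$ times that of the original event.

Consider the $O(\log n)$ times in this range for which $t-\log n$ is an integer. Along them, $\mu_\D(t)$ decreases geometrically. At those with $\mu_\D(t)\ge\om^{1/3}$, Chebyshev's inequality shows that $X_\D(t)$ is within a factor two of its mean, with total failure probability $O(\om^{-1/3})+o(1)$. At each of the others, Markov's inequality gives
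\[
\Pr\left(X_\D(t)>\om^{1/2}\mu_\D(t)\right)=O\left(\min\set{\om^{-1/2},\mu_\D(t)}\right),
\]
and these bounds sum to $O(\om^{-1/2}\log\om)$. The remaining times follow because $X_\D$ is non-increasing and $\mu_\D(t+1)\ge\mu_\D(t)/e$.

\item A vertex $v$ counted here is joined in $G^+$ by a path of length one or two to another vertex $z\in Z$. Let $F$ be the vertex set of this path. The probability that $v$ has at most $r(3K+1)$ edges of $G_t$ with colors in $S$ to vertices outside $F$ is at most $n^{o(1)}e^{-\a(S)t}$. This event is independent of the path and of ${\cal E}_z$. So the expected count is at most $n^{1-\g+o(1)}e^{-\a(S)t}$. Apply Markov's inequality, with cutoff $n^{1-\g/2}e^{-\a(S)(t+1)}$, at the same $O(\log n)$ times as above. The count is non-increasing in $t$, which gives the claim. \qed
\end{enumerate}

\subsection{Proof of Lemma \ref{short}}\label{pshort}
Condition on $\cF$, and fix $i,s,P,P',U$. Let $w=\sqrt{ns}\log^2n$, so that $w\le n/\log^5n$. Suppose that $X$ avoids $Z$ and $s\le|X|\le w$. Let $Y$ be the set of vertices of $R_3$ joined to $X$ by an edge of color $i$ in $G^-$. By {\bf C1}, $e(X\cup Y)\ge\frac\d2|X|\log n$. The second part of {\bf B3} then forces $|Y|\ge\frac\d5|X|\log n$, and so $|Y\setminus U|\ge\frac\d6|X|\log n$.

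Apply this repeatedly, starting from $P$ and trimming each set to size at most $w$. After
\[
h=\left\lceil\frac{\log(w/s)}{\log(\frac\d6\log n)}\right\rceil=\left(\frac12+o(1)\right)\frac{\log(n/s)}{\log\log n}
\]
steps we have a set of $w$ vertices, each reached from $P$ by a walk of length $h$ and color $i$ through $R_3\setminus U$. Do the same from $P'$. Both sets are determined by $\cF$.

If the two sets meet, or are joined by an edge of color $i$ in $G_{\log n}$, then we obtain a suitable path of length at most $2h+1$. If they are disjoint, at least $w^2/2$ pairs between them are free. So we fail with probability at most $e^{-qw^2/2}=e^{-\Omega(s\log^5n)}$. For given $s$ there are $e^{O(s\log^2n)}$ choices of $i,P,P',U$, and the union bound finishes the proof. \qed

\section{Concluding remarks}\label{conc}
It is natural to hope that $\tau_\chi=\sigma_\chi$ for every pattern, but this is false. Take $r=2$, $\a_1=\a_2=1/2$ and $\chi=\chi_\bm$ with $m_1=n^{1/4}$. The defect $(\emptyset,\set2)$ has $\k_\D=\Theta(m_1/\ell)$, so Theorem \ref{th1} gives $\tau_\chi\ge\frac32\log n+(4-o(1))\log\log n$ w.h.p. At time $\frac32\log n+3\log\log n$, however, w.h.p.\ only $o(m_1)$ vertices have fewer than two edges of color $2$, and all of them have two edges of color $1$. Assign them to positions of type $\set{1,1}$, the rest of $Z$ to positions of type $\set{2,2}$, and the other vertices arbitrarily. This shows that $\tau_\chi-\sigma_\chi\ge(1-o(1))\log\log n$ w.h.p. Montgomery \cite{Mon} observed a related phenomenon for oriented cycles. An exact description of $\tau_\chi$ for all $\chi$ must take account of the distances between deficient vertices, and we have not given one.

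Our proofs need $r$ to be fixed. For $n$ colors, as in \cite{CMM}, the union bound over patterns is too large for Lemma \ref{ext}, and our method does not give the optimal constant.

\end{document}
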